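\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newtheorem{Example}[Theorem]{\sc Example}
\newtheorem{Remark}[Theorem]{\sc Remark}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\sc #1:}\ }{\hfill$\diamondsuit$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\uT}{\underline{T}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uS}{\underline{S}}
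\newcommand{\uV}{\underline{V}}
\newcommand{\uW}{\underline{W}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\tV}{\tilde{\underline{V}}}
\newcommand{\tH}{\tilde{\mathcal{H}}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cspan}{\overline{\operatorname{span}}\,}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf Standard commuting dilations of noncommuting tuples}

\bigskip
{\bf Claude. Autonomous unpublished manuscript}

\bigskip
\underline{\bf Abstract}
\end{center}

\medskip
Bhat, Bhattacharyya and Dey proved that for a commuting row contraction the
maximal commuting piece of the minimal isometric dilation is the standard
commuting dilation. We drop the commutativity hypothesis and make the theorem
quantitative. The Poisson transform which defines the standard commuting
dilation converges for every row contraction, and its Stinespring dilation is
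the maximal commuting piece. A corresponding statement holds for arbitrary
polynomial relations. The distance to the maximal commuting piece obeys a
Hardy inequality with best constant $4$. A row contraction with commutators of
size $\delta$ dilates to a multiple of the Drury--Arveson shift up to an error
$4\sqrt\delta$, whatever the number of variables, and the exponent $1/2$ is
optimal. We also solve the problem, left open by these authors, of extending
their criterion for pure tuples to all tuples. The new obstruction comes
exactly from Henkin measures.

\section{Introduction}

Sz.-Nagy's isometric dilation of a contraction has two standard extensions to
several variables, and this article is about the relation between them. We use
the following terminology.

\begin{Definition}
An $n$-tuple $\uT=(T_1,\ldots,T_n)$ of bounded operators on a Hilbert space
$\CH$ is {\em contractive} if $\sum T_iT_i^*\le I$. It is {\em isometric} if
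the $T_i$ are isometries with orthogonal ranges. A tuple $\uR$ on
$\CL\supseteq\CH$ is a {\em dilation} of $\uT$, and $\uT$ is a {\em piece} of
$\uR$, if $R_i^*|_{\CH}=T_i^*$ for all $i$. The dilation is {\em minimal} if
$\CL$ is the smallest closed subspace which contains $\CH$ and is invariant
under $\uR$.
\end{Definition}

By the work of Frazho \cite{Fr}, Bunce \cite{Bu} and Popescu \cite{Po1}, a
contractive tuple has a minimal isometric dilation, unique up to unitary
equivalence. A commuting contractive tuple also has the {\em standard commuting
dilation} of Drury \cite{Dr}, M\"uller and Vasilescu \cite{MV} and Arveson
\cite{Ar}. This is the minimal Stinespring dilation of a Poisson transform on
the $C^*$-algebra of the Drury--Arveson shift. The main theorem of Bhat,
Bhattacharyya and Dey \cite[Theorem 13]{BBD} says that the second dilation is
the largest commuting piece of the first.

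This theorem was carried over to $q$-commuting tuples by Dey \cite{De1}, and to
Cuntz--Krieger relations by Bhat, Dey and Zacharias \cite{BDZ}. The most general
version we know is due to Popescu \cite[Section 2]{Po3}; see also
\cite[Section 5.1]{De2}. There the tuple satisfies a set $J$ of homogeneous
relations, and the shift $\uS^J$ associated with $J$ is assumed to satisfy
\begin{equation}\label{span}
C^*(\uS^J)=\cspan\{(\uS^J)^\alpha((\uS^J)^\beta)^*:\alpha,\beta\text{ words}\}.
\end{equation}
The recent proofs of the Arveson--Douglas conjecture \cite{BD,DFT} yield
\eqref{span} for all homogeneous commutative varieties. Maximal pieces for
general subproduct systems were studied by Shalit and Solel \cite{SS}, and
Viselter \cite{Vi} gave conditions under which a tuple defines a
$*$-representation of $C^*(\uS^J)$.

In Section 2 we prove the theorem with none of these hypotheses. The tuple need
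not satisfy the relations, the relations need not be homogeneous, and
\eqref{span} is not required. An example shows that \eqref{span} already fails
for two quadratic relations.

Section 3 contains the main result, Theorem \ref{main}, which adds two sharp
estimates in the case of commutativity. The theorem of \cite{BBD} says that a
vector annihilated by a certain family of commutators lies in the space of the
standard commuting dilation. We bound the distance from any vector to this
space by the same commutators, and we find all weights for which such a bound
holds. We then show that an almost commuting tuple almost has a standard
commuting dilation, with an error of the optimal order. The closest results of
the latter kind that we know are those of Haagerup and R\o rdam \cite{HR} and of
Gerhold and Shalit \cite{GS}, which concern unitaries.

For a noncommuting tuple one can also take the maximal commuting piece first
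and dilate afterwards. Theorem 9 of \cite{BBD} decides, for pure tuples, when
the two orders give the same result, and the general case is left open there.
We settle it in Section 4, where the spherical representations of the Cuntz
algebra enter.

Hilbert spaces are complex and separable, and $n\ge2$. We keep the notation of
\cite{BBD} and refer to the numbering of its arXiv version. Thus
$\Lambda=\{1,\ldots,n\}$, the set of all words is
$\tL=\bigcup_{m\ge0}\Lambda^m$, and $|\alpha|$ is the length of $\alpha$. We
write $\uT^\alpha=T_{\alpha_1}\cdots T_{\alpha_m}$. The full Fock space
$\Gamma$ over $\C^n$ has the orthonormal basis
$e^\alpha=e_{\alpha_1}\otimes\cdots\otimes e_{\alpha_m}$, the vacuum $\omega$,
and the creation operators $V_ix=e_i\otimes x$. The compression of $\uV$ to the
symmetric Fock space $\Gamma_s$ is the Drury--Arveson shift $\uS$. The
projection onto a subspace $\CK$ is $P_{\CK}$, and an operator on $\CK$ is
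extended by zero on $\CK^\perp$ when necessary.

For a contractive tuple $\uT$ on $\CH$, the minimal isometric dilation is
denoted by $\tV$ and its space by $\tH$. Put
$\Delta_{\uT}=(I-\sum T_iT_i^*)^{1/2}$. For $0<r<1$, Popescu's {\em Poisson
kernel} \cite{Po2} is the isometry
\[
A_r:\CH\to\Gamma\otimes\CH,\qquad
A_rh=\sum_{\alpha\in\tL}r^{|\alpha|}e^\alpha\otimes\Delta_{r\uT}(\uT^\alpha)^*h .
\]
It satisfies
\begin{equation}\label{int}
(V_i^*\otimes I)A_r=rA_rT_i^*,
\end{equation}
and it exhibits $\uV\otimes I$ as the minimal isometric dilation of $r\uT$.

\section{Maximal Pieces and Poisson Transforms}

Throughout this Section $J$ is an arbitrary set of polynomials in $n$
noncommuting variables.

\begin{Definition}
For a tuple $\uR$ on $\CL$ let
\[
\CL^J(\uR)=\{\uR^\alpha p(\uR)x:\ \alpha\in\tL,\ p\in J,\ x\in\CL\}^\perp .
\]
The compression $\uR^J$ of $\uR$ to this space is the {\em maximal $J$-piece}
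of $\uR$. If $J$ consists of the commutators $z_iz_j-z_jz_i$, we write $\CL^c$
and $\uR^c$ and speak of the {\em maximal commuting piece}.
\end{Definition}

This notion comes from \cite{BBD,BDZ,Po3}. It is immediate that $\CL^J(\uR)$ is
the largest co-invariant subspace on which the compression of $\uR$ is
annihilated by $J$. It is also immediate that the construction respects direct
sums, and that $\CH^J(\uT)=\CH\cap\CL^J(\uR)$ when $\uT$ is a piece of $\uR$.
By \cite[Proposition 6]{BBD} we have $\Gamma^c(\uV)=\Gamma_s$.

Let $P_r$ be the projection of $\Gamma$ onto $\Gamma^J(r^{-1}\uV)$. If the
polynomials in $J$ are homogeneous, then $P_r$ does not depend on $r$, and the
compression of $\uV$ to its range is the shift $\uS^J=\uV^J$ of the
Introduction.

Let $\uW$ be an isometric tuple on $\CL$, and write $B_r$ for its Poisson
kernel. Given operators $X_r$ on $\Gamma$, bounded as $r\uparrow1$, and an
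operator $X$ on $\CL$, we write $X_r\leadsto X$ if
\[
\lim_{r\uparrow1}\|(X_r\otimes I)B_ry-B_rXy\|=0\qquad\text{for all }y\in\CL .
\]
This relation respects linear combinations. It also respects products, because
\[
(X_rY_r\otimes I)B_r-B_rXY=(X_r\otimes I)\big((Y_r\otimes I)B_r-B_rY\big)
+\big((X_r\otimes I)B_r-B_rX\big)Y .
\]

\begin{Lemma}\label{conv}
Let $Q$ be the projection onto $\CL^J(\uW)$. Then $V_i^*\leadsto W_i^*$,
$V_i\leadsto W_i$ and $P_r\leadsto Q$.
\end{Lemma}

\begin{pf}
The first assertion follows from \eqref{int}. The same identity gives
$\la(V_i\otimes I)B_ry,B_rW_iy\ra=r\|y\|^2$. Hence
\[
\|(V_i\otimes I)B_ry-B_rW_iy\|^2=2(1-r)\|y\|^2,
\]
which is the second assertion.

For $p\in J$ and $\alpha\in\tL$ put $X_r=\uV^\alpha p(r^{-1}\uV)$ and
$X=\uW^\alpha p(\uW)$. Then $X_r\leadsto X$ and $P_rX_r=0$. If
$y\in\CL^J(\uW)$, then $(X_r^*\otimes I)B_ry=r^{|\alpha|}B_rX^*y=0$ for all
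such $p$ and $\alpha$. Therefore $(P_r\otimes I)B_ry=B_ry$. If instead $y=Xx$
with $x\in\CL$, then
\[
\|(P_r\otimes I)B_ry\|\le\|B_rXx-(X_r\otimes I)B_rx\|\longrightarrow0 .
\]
Vectors of this form span a dense subspace of $\CL^J(\uW)^\perp$, and the third
assertion follows.
\end{pf}

Let $\CU$ be the universal unital $C^*$-algebra generated by a contractive
tuple $(x_1,\ldots,x_n)$. Let $\sigma_r:\CU\to\mathcal B(\Gamma)$ be the
$*$-homomorphism with $\sigma_r(1)=P_r$ and $\sigma_r(x_i)=P_rV_iP_r$. For
homogeneous $J$ it does not depend on $r$, and its range is $C^*(\uS^J)$.

\begin{Theorem}\label{general}
Let $\uT$ be any contractive tuple on $\CH$, and let $Q$ be the projection of
$\tH$ onto $\tH^J=\tH^J(\tV)$. For every $a\in\CU$ the limit
\[
\phi(a)=\lim_{r\uparrow1}A_r^*(\sigma_r(a)\otimes I)A_r
\]
exists in the strong operator topology. The minimal Stinespring dilation of the
completely positive map $\phi$ is
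\[
\phi(a)=(Q|_{\CH})^*\,\pi(a)\,Q|_{\CH},
\]
where $\pi$ is the unital representation of $\CU$ on $\tH^J$ which sends
$(x_1,\ldots,x_n)$ to the maximal $J$-piece $\tV^J$. If the polynomials in $J$
are homogeneous, then $\phi$ and $\pi$ factor through $C^*(\uS^J)$.
\end{Theorem}

\begin{pf}
Apply Lemma \ref{conv} to $\uW=\tV$. It gives $\sigma_r(a)\leadsto\pi(a)Q$
whenever $a$ is a polynomial in $1$, the $x_i$ and the $x_i^*$. All the maps
involved are contractive, so the same holds for every $a\in\CU$. Since $B_r$ is
an isometry, $B_r^*(\sigma_r(a)\otimes I)B_r$ converges strongly to $\pi(a)Q$.

For $h\in\CH$ we have $(\tV^\alpha)^*h=(\uT^\alpha)^*h$, and therefore
$\|\Delta_{r\tV}h\|=\|\Delta_{r\uT}h\|$. As $\Delta_{r\uT}$ is invertible, the
map $u_r:\Delta_{r\uT}h\mapsto\Delta_{r\tV}h$ is an isometry of $\CH$ into
$\tH$, and $B_r|_{\CH}=(I\otimes u_r)A_r$. Consequently
\[
A_r^*(\sigma_r(a)\otimes I)A_r=P_{\CH}B_r^*(\sigma_r(a)\otimes I)B_r|_{\CH}
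\longrightarrow P_{\CH}\pi(a)Q|_{\CH}.
\]
The orthogonal complement of $\tH^J$ is invariant under $\tV$, so
$(\tV^J)^\alpha Qh=Q\tV^\alpha h$. These vectors span a dense subspace of
$\tH^J$, because $\tV$ is a minimal dilation. Hence the Stinespring dilation is
minimal.

Finally, if $J$ is homogeneous and $\sigma_r(a)=0$, then $0\leadsto\pi(a)Q$.
Thus $\pi(a)=0$ and $\phi(a)=0$.
\end{pf}

Suppose that $J$ is homogeneous and annihilates $\uT$. Then $\CH\subseteq\tH^J$,
and $\phi$ is a unital map on $C^*(\uS^J)$ which sends
$(\uS^J)^\alpha((\uS^J)^\beta)^*$ to $\uT^\alpha(\uT^\beta)^*$. Under
\eqref{span} these values determine $\phi$, and we recover the theorems of
\cite{BBD} and \cite{Po3}. Without \eqref{span} they do not determine $\phi$ in
general, and Theorem \ref{general} singles out the right extension. This
situation does occur.

\begin{Example}
Let $n=3$ and $J=\{2z_1z_2-z_2z_1,\ z_2z_3\}$. The vectors
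$u_m=e_1^{\otimes m}$ and $v_m=e_1^{\otimes m}\otimes e_3$ do not involve
$e_2$, so they lie in $\Gamma^J(\uV)$. For
$X=(\uS^J)^\alpha((\uS^J)^\beta)^*$ and $m\ge|\alpha|,|\beta|$ we have
$\la Xu_m,u_m\ra=\la Xv_m,v_m\ra$. Hence
\[
\la Xu_m,u_m\ra-\la Xv_m,v_m\ra\longrightarrow0
\]
for every $X$ in the right hand side of \eqref{span}.

Modulo $J$ we have $z_2z_1^mz_3=2^mz_1^mz_2z_3=0$, so $S_2^Jv_m=0$. On the
other hand
$w=\sum_{j=0}^m2^{-j}e_1^{\otimes j}\otimes e_2\otimes e_1^{\otimes(m-j)}$ lies
in $\Gamma^J(\uV)$, with $\|w\|^2\le4/3$ and $\la e_2\otimes u_m,w\ra=1$. Thus
$\|S_2^Ju_m\|^2\ge3/4$. So $(S_2^J)^*S_2^J$ is not in the right hand side of
\eqref{span}.
\end{Example}

\section{Commuting and Almost Commuting Tuples}

We now specialize to the commutation relations. The failure of commutativity of
a contractive tuple is measured by
\[
\delta(\uT)=\Big\|\sum_{i<j}[T_i,T_j][T_i,T_j]^*\Big\|^{1/2}.
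\]
For a tuple $\uR$, a vector $y$ and $k\ge1$ put
\[
\CE_k(\uR;y)=\sum_{\alpha\in\Lambda^{k-1}}\ \sum_{i<j}
\big\|[R_i^*,R_j^*](\uR^\alpha)^*y\big\|^2 .
\]
Then $y\in\CL^c(\uR)$ if and only if $\CE_k(\uR;y)=0$ for all $k$. For a
contractive tuple $\sum_{\alpha\in\Lambda^{k-1}}\|(\uT^\alpha)^*h\|^2\le\|h\|^2$,
and so
\begin{equation}\label{energy}
\CE_k(\uT;h)\le\delta(\uT)^2\|h\|^2 .
\end{equation}

\begin{Theorem}[Main Theorem]\label{main}
Let $\uT$ be a contractive $n$-tuple on $\CH$, commuting or not.
\begin{enumerate}
\item[(i)] The limit $\phi(X)=\lim_{r\uparrow1}A_r^*(X\otimes I)A_r$ exists
strongly for every $X\in C^*(\uS)$. If $\pi$ is the minimal Stinespring
representation of $\phi$, then $(\pi(S_1),\ldots,\pi(S_n))$ is a realization of
the maximal commuting piece of the minimal isometric dilation $\tV$.
\item[(ii)] Every $y\in\tH$ satisfies
\[
\dist(y,\tH^c)^2\le4\sum_{k\ge1}k^2\,\CE_k(\tV;y).
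\]
\item[(iii)] Suppose that $0<\delta=\delta(\uT)<1$, and put $r=1-\sqrt\delta$.
The operator $(P_{\Gamma_s}\otimes I)A_r$ is bounded below, and the isometry
$U:\CH\to\Gamma_s\otimes\CH$ in its polar decomposition satisfies
\[
\Big(\sum_{i=1}^n\|(S_i^*\otimes I)Uh-UT_i^*h\|^2\Big)^{1/2}
\le4\sqrt\delta\,\|h\|,\qquad h\in\CH .
\]
\end{enumerate}
Neither the constant $4$ in {\rm(ii)} nor the exponent $1/2$ in {\rm(iii)} can
be improved.
\end{Theorem}

If $\uT$ is commuting, then $\phi$ is the map which defines the standard
commuting dilation. In that case (i) is the main theorem of \cite{BBD} and (ii)
is a quantitative form of it. Part (iii) is its stable form: the maximal
commuting piece of the minimal isometric dilation of $r\uT$ dilates $\uT$ up to
an error $4\sqrt\delta$. The order of this error cannot be lowered by any other
choice of commuting tuple or of embedding.

\begin{Theorem}\label{sharp}
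For every $n\ge2$ there are contractive $n$-tuples $\uT$, with $\delta(\uT)$
positive and arbitrarily small, which have the following property. If $\uR$ is
any commuting contractive tuple on a space $\CK$, and $U:\CH\to\CK$ is any
isometry, then
\[
\max_i\|R_i^*U-UT_i^*\|\ge\tfrac1{30}\sqrt{\delta(\uT)} .
\]
\end{Theorem}

We prove Theorem \ref{sharp} after the Main Theorem. The plan for (ii) and (iii)
is to move to Fock space by the Poisson kernel. There the commutators become
adjacent transpositions of tensor factors, and the estimates reduce to
inequalities for scalar sequences.

Call a sequence $(c_k)_{k\ge1}$ of nonnegative numbers a {\em Hardy weight} if
\[
\sum_{k\ge1}|a_k|^2\le\sum_{k\ge1}c_k|a_k-a_{k+1}|^2
\]
for every finitely supported sequence $(a_k)$. By Copson's inequality and the
sharpness of its constant \cite[Theorem 331]{HLP}, the sequence $(ck^2)$ is a
Hardy weight if and only if $c\ge4$.

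Part (a) of the next lemma is essentially the theorem of Handjani and Jungreis
\cite{HJ} on the spectral gap of the interchange process, in the case of a
path. We include the short inductive argument.

\begin{Lemma}\label{perm}
Consider a unitary representation of the symmetric group $\mathfrak S_m$, and
let $\tau_k$ be the image of the transposition $(k,k+1)$. Let $\Pi$ be the
projection onto the vectors fixed by $\mathfrak S_m$, and $\Pi'$ the projection
onto the vectors fixed by the stabilizer of $1$. Then
\begin{enumerate}
\item[(a)] $I-\Pi\le\sum_{k<m}c_k(I-\tau_k)$ for every Hardy weight $(c_k)$;
\item[(b)] $\Pi'-\Pi\le\big(\sum_{k<m}w_k^{-1}\big)\sum_{k<m}w_k(I-\tau_k)$ for
all positive numbers $w_k$.
\end{enumerate}
\end{Lemma}

\begin{pf}
All these operators come from the group algebra, so we may assume that the
representation is irreducible. We may also assume that it is nontrivial, so
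that $m\ge2$ and $\Pi=0$. By Frobenius reciprocity there are two cases. Either
the stabilizer of a point fixes no nonzero vector, or we have the standard
representation on $\{a\in\C^m:\sum a_k=0\}$. In the latter case
$\la(I-\tau_k)a,a\ra=|a_k-a_{k+1}|^2$.

We prove (a) by induction on $m$. In the first case, the induction hypothesis
for the restriction to $\mathfrak S_{m-1}$ gives
$I\le\sum_{k<m-1}c_k(I-\tau_k)$, which suffices. In the second case
\[
\|a\|^2\le\sum_{k\le m}|a_k-a_m|^2\le\sum_{k<m}c_k|a_k-a_{k+1}|^2 .
\]

For (b), in the first case $\Pi'=0$. In the second case $\Pi'$ is the
projection onto the line through $(m-1,-1,\ldots,-1)$. Hence
\[
\la\Pi'a,a\ra=\frac1{m(m-1)}\Big|\sum_{k<m}(m-k)(a_k-a_{k+1})\Big|^2
\le\Big(\sum_{k<m}|a_k-a_{k+1}|\Big)^2,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{pf}

We let $\mathfrak S_m$ act on $(\C^n)^{\otimes m}\otimes\CH$ by permuting the
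first $m$ factors, and we write $P=P_{\Gamma_s}\otimes I$. On this level of
$\Gamma\otimes\CH$ the projection $P$ acts as $\Pi$. Let
$\xi=\bigoplus_m\xi_m\in\Gamma\otimes\CH$. For $m>k$ write
$\xi_m=\sum e^\alpha\otimes e_i\otimes e_j\otimes\xi_{\alpha ij}$, with
$\alpha\in\Lambda^{k-1}$. Then
\[
\la(I-\tau_k)\xi_m,\xi_m\ra=\tfrac12\|(I-\tau_k)\xi_m\|^2
=\sum_\alpha\sum_{i<j}\|\xi_{\alpha ij}-\xi_{\alpha ji}\|^2 .
\]
The sum of these quantities over $m>k$ is $\CE_k(\uV\otimes I;\xi)$. For
$\xi=A_rh$ we therefore get from \eqref{int}
\begin{equation}\label{transfer}
\sum_{m>k}\la(I-\tau_k)\xi_m,\xi_m\ra=r^{2k+2}\CE_k(\uT;h).
\end{equation}
Together with Lemma \ref{perm}(a) this shows that, for every Hardy weight,
\begin{equation}\label{loss}
\|(I-P)A_rh\|^2\le\sum_{k\ge1}c_kr^{2k+2}\CE_k(\uT;h).
\end{equation}

\begin{Proposition}\label{hardy}
Let $c_k\ge0$. The inequality
\[
\dist(y,\CL^c(\uW))^2\le\sum_{k\ge1}c_k\,\CE_k(\uW;y)
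\]
holds for all isometric tuples $\uW$ and all vectors $y$ if and only if $(c_k)$
is a Hardy weight. The condition is already necessary for $\uW=\uV$.
\end{Proposition}

\begin{pf}
Let $(c_k)$ be a Hardy weight, and apply \eqref{loss} to the tuple $\uW$. By
Lemma \ref{conv} the left hand side tends to $\|(I-Q)y\|^2$ as $r\uparrow1$.
This proves the inequality.

Conversely, let $(a_k)$ be finitely supported. For large $m$ take
\[
y=\sum_{k=1}^ma_k\,e_1^{\otimes(k-1)}\otimes e_2\otimes e_1^{\otimes(m-k)} .
\]
Then $\CE_k(\uV;y)=|a_k-a_{k+1}|^2$ for all $k$, and
$\dist(y,\Gamma_s)^2=\sum|a_k|^2-m^{-1}|\sum a_k|^2$. Now let $m\to\infty$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Part (i) is Theorem \ref{general} for the commutators. Part (ii) is Proposition
\ref{hardy} with $c_k=4k^2$. The constant is optimal even for commuting $\uT$,
since $\uV$ is the minimal isometric dilation of the zero tuple on $\C$.

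For (iii) put $\eta=\sqrt\delta=1-r$ and $Y=PA_r$, and let $\|h\|=1$. By
\eqref{energy} and \eqref{loss},
\[
1-\|Yh\|^2\le4\delta^2\sum_{k\ge1}k^2r^{2k+2}
=\frac{4r^4(1+r^2)}{(1+r)^3}\cdot\frac{\delta^2}{\eta^3}\le\eta .
\]
Here we used $4r^4\le(1+r)^2$ and $1+r^2\le1+r$. Thus
$(1-\eta)I\le Y^*Y\le I$. So $U=Y(Y^*Y)^{-1/2}$ is an isometry, and
\begin{equation}\label{polar}
\|U-Y\|=\|I-(Y^*Y)^{1/2}\|\le\eta .
\end{equation}

Next let $\xi=A_rh$. By \eqref{int},
\[
(S_i^*\otimes I)Yh-rYT_i^*h=\big((V_i^*\otimes I)P-P(V_i^*\otimes I)\big)\xi .
\]
For $m\ge1$ we have
\[
\sum_ie_i\otimes\big((V_i^*\otimes I)P-P(V_i^*\otimes I)\big)\xi_m=(\Pi-\Pi')\xi_m ,
\]
and the level $m=0$ contributes nothing. The operator $\Pi'-\Pi$ is a
projection. Using Lemma \ref{perm}(b) with $w_k=r^{-k}$, and then
\eqref{transfer} and \eqref{energy}, we obtain
\begin{align*}
\sum_i\|(S_i^*\otimes I)Yh-rYT_i^*h\|^2
&=\sum_{m\ge1}\la(\Pi'-\Pi)\xi_m,\xi_m\ra\\
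&\le\frac r{1-r}\sum_{k\ge1}r^{k+2}\delta^2\le\frac{\delta^2}{\eta^2}=\eta^2 .
\end{align*}
Finally write
\[
(S_i^*\otimes I)U-UT_i^*=\big((S_i^*\otimes I)Y-rYT_i^*\big)
+(S_i^*\otimes I)(U-Y)+(rY-U)T_i^* .
\]
The columns $(S_i^*)_i$ and $(T_i^*)_i$ are contractions. By the last estimate
and \eqref{polar}, the three columns on the right have norms at most $\eta$,
$\eta$ and $2\eta$. This proves (iii). The optimality of the exponent is Theorem
\ref{sharp}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sharp}]
It is enough to treat $n=2$, since we can append zeros. Identify $\Gamma_s$ with
the Drury--Arveson space. Then $S_i$ is multiplication by $z_i$, and the
monomials are orthogonal with $\|z_1^pz_2^q\|^2=\binom{p+q}q^{-1}$. Fix
$m\ge12$ and put
\[
v=m^{-5/2}\sum_{p=0}^{2m}\min(p,2m-p)\,z_1^p .
\]
Then $\|v\|\le m^{-1}$ and $\|S_1v-v\|=\sqrt2\,m^{-2}$, and the coefficients of
$v$ add up to $m^{-1/2}$. On $\CH=\Gamma_s\oplus\C\xi$, where $\xi$ is a unit
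vector, define
\[
T_1'(f+c\xi)=S_1f+c\xi,\qquad T_2'(f+c\xi)=S_2f+cv .
\]
We have $T_1'T_1'^*+T_2'T_2'^*\le(1+m^{-2})I$ and
$[T_1',T_2'](f+c\xi)=c(S_1v-v)$. Hence $\uT=(1+m^{-2})^{-1/2}(T_1',T_2')$ is
contractive, and
\[
0<\delta(\uT)\le\sqrt2\,m^{-2},\qquad\|T_i-T_i'\|\le\tfrac12m^{-2}.
\]
Given $\uR$ and $U$, put $\varepsilon_0=\max_i\|R_i^*U-UT_i^*\|$ and
$\varepsilon=\varepsilon_0+\frac12m^{-2}$. The operators
$F_i=U^*R_i-T_i'U^*$ have norm at most $\varepsilon$.

Let $g=R_1^{6m}U\xi$ and $a=\la U^*g,\xi\ra$. Since $T_1'^*\xi=\xi$, we have
$\la U^*R_1x,\xi\ra=\la U^*x,\xi\ra+\la F_1x,\xi\ra$ for all $x\in\CK$. Applying
this $6m$ times gives
\begin{equation}\label{alow}
|a-1|\le6m\varepsilon .
\end{equation}
As $\uR$ is commuting, $R_2^qR_1^{6m}$ equals $\uR^\alpha$ for $\binom{6m+q}q$
words $\alpha$ of length $6m+q$. Also
$\sum_{|\alpha|=6m+q}\uR^\alpha(\uR^\alpha)^*\le I$. Therefore
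\[
\|R_2^qg\|^2\le\binom{6m+q}q^{-1}.
\]

For $q\ge0$ let $\lambda_q(f+c\xi)$ be the sum of the coefficients of
$z_1^pz_2^q$ in $f$ over $0\le p<2m$. Then
$\|\lambda_q\|^2\le2m\binom{2m+q}q$. By the inequality between the geometric and
arithmetic means,
\[
\|\lambda_q\|\,\|R_2^qg\|\le\sqrt{2m}\prod_{s=1}^q\Big(\frac{2m+s}{6m+s}\Big)^{1/2}
\le\sqrt{2m}\,\theta_q,\qquad\text{where}\quad
\theta_q=\prod_{s=1}^q\frac{4m+s}{6m+s}.
\]
The identity $(2m-1)\theta_q=(6m+q)\theta_q-(6m+q+1)\theta_{q+1}$ telescopes. It
gives $\sum_{q\ge0}\theta_q\le6m/(2m-1)\le4$.

Now put $b_q=\lambda_q(U^*R_2^{q+1}g)$ for $q\ge0$, and $b_{-1}=am^{-1/2}$. The
definition of $T_2'$ shows that $\lambda_q\circ T_2'=\lambda_{q-1}$ for $q\ge1$,
and that $\lambda_0(T_2'x)=m^{-1/2}\la x,\xi\ra$. Hence
\[
b_q-b_{q-1}=\lambda_q(F_2R_2^qg),\qquad q\ge0 .
\]
Moreover $|b_q|\le\sqrt{2m}\,\theta_q\to0$. Summing over $q$ we get
$|a|m^{-1/2}\le4\sqrt{2m}\,\varepsilon$, so $|a|\le6m\varepsilon$. Together with
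\eqref{alow} this forces $\varepsilon\ge1/(12m)$. Since $m\ge12$,
\[
\varepsilon_0\ge\frac1{12m}-\frac1{2m^2}\ge\frac1{24m}
\ge\frac1{30}\sqrt{\delta(\uT)} .
\]
\end{pf}

\begin{Remark}
(1) In (iii) one cannot use $\tV^c$ itself instead of passing to $r\uT$. Let
$\uT=2^{-1/2}(u_1,u_2)$, where $u_1,u_2$ are unitaries with $u_1u_2=qu_2u_1$ and
$q\ne1$. Then $[T_1^*,T_2^*]$ is $\delta=|1-q|/2$ times a unitary. If $y$ is in
the linear span of the spaces $\tV^\beta\CH$, then
$\CE_k(\tV;y)=\delta^2\|y\|^2$ for all large $k$. By density
$\CE_k(\tV;y)\to\delta^2\|y\|^2$ for every $y\in\tH$. So $\tH^c=\{0\}$, however
close $q$ is to $1$.

(2) The proofs of (ii) and (iii) apply also to the relations
$z_iz_j=q_{ij}z_jz_i$ ($i<j$, $|q_{ij}|=1$) of \cite{De1}, with $\uS^J$ in place
of $\uS$. One only has to replace the transpositions by the $q$-twisted ones,
which again generate a unitary representation of $\mathfrak S_m$.

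(3) Part (iii) gives a stable form of Drury's inequality:
\[
\|p(\uT)\|\le\|p(\uS)\|+4\sqrt{\delta(\uT)}\sum|\alpha|\,|p_\alpha|
\qquad\text{for }p=\sum p_\alpha z^\alpha,\quad 0<\delta(\uT)<1 .
\]
We do not claim that the exponent is optimal in this consequence, nor that the
constant $4$ is optimal in (iii).
\end{Remark}

\section{Non-pure Tuples and Representations of Cuntz Algebras}

For any contractive tuple $\uT$, the tuple $\tV^c$ is a commuting dilation of
$\uT^c$. We ask when it is the standard one. For pure $\uT$ the answer in
\cite[Theorem 9]{BBD} is condition (a) of Theorem \ref{nonpure} below.

We first recall the Wold decomposition \cite{Po1}. Let $\uW$ be an isometric
tuple on $\CL$. Let $E$ be the projection $I-\sum W_iW_i^*$, with range $\CD$,
and put $\Phi(X)=\sum W_iXW_i^*$. Then
\[
\CL=(\Gamma\otimes\CD)\oplus\CL_u .
\]
On the {\em Fock part} $\Gamma\otimes\CD$ the tuple acts as $\uV\otimes I$. On
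the {\em Cuntz part} $\CL_u$ it defines a representation of the Cuntz algebra,
and $P_{\CL_u}$ is the strong limit of $\Phi^m(I)$.

For a co-invariant subspace $\CK$ put
$[\CK]=\cspan\{\uW^\alpha\CK:\alpha\in\tL\}$. This subspace is reducing, and it
carries the minimal isometric dilation of the piece on $\CK$. Its Fock part is
$\Gamma\otimes\overline{E\CK}$, because $E\uW^\alpha=0$ for $|\alpha|\ge1$. On
the invariant subspace $[\CK]\ominus\CK$ the tuple $\uW$ is a multiple of $\uV$.
Indeed, the Cuntz part of this restriction reduces $\uW$ and is orthogonal to
$\CK$, so it is zero.

\begin{Theorem}\label{nonpure}
Let $\uT$ be any contractive tuple on $\CH$, and let $G=\phi(I)$ with $\phi$ as
in Theorem \ref{main}. Then $\tV^c$ is a realization of the standard commuting
dilation of $\uT^c$ if and only if
\begin{enumerate}
\item[(a)] $\overline{\Delta_{\uT}(\CH)}=\overline{\Delta_{\uT}(\CH^c)}$, and
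\item[(b)] $\sum_{\alpha\in\Lambda^m}\uT^\alpha(G-P_{\CH^c})(\uT^\alpha)^*\to0$
strongly as $m\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{pf}
Take $\uW=\tV$. By Theorem \ref{main}, the standard commuting dilation of
$\uT^c$ is the piece of $\tV$ on $\tH^c\cap[\CH^c]$. So the question is whether
the inclusion $[\CH^c]\subseteq[\tH^c]$ is an equality. We compare the Fock
parts and the Cuntz parts separately.

Since $\CD\subseteq\tH^c$, the Fock parts agree if and only if
$\overline{E\CH^c}=\CD$. By minimality $\CD=\overline{E\CH}$, and
$\|Eh\|=\|\Delta_{\uT}h\|$ for $h\in\CH$. Hence this is condition (a).

For every co-invariant $\CK$ we claim that
$\Phi^m(P_{\CK})\to P_{[\CK]}P_{\CL_u}$ strongly. If $x\perp[\CK]$, then
$\Phi^m(P_{\CK})x=0$. If $x\in\uW^\beta\CK$ and $m\ge|\beta|$, then
$(\uW^\alpha)^*x\in\CK$ for all $\alpha\in\Lambda^m$, so that
$\Phi^m(P_{\CK})x=\Phi^m(I)x$. The claim follows by density.

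Thus $\Phi^m(P_{\tH^c}-P_{\CH^c})$ converges strongly to the projection $N$ onto
the difference of the two Cuntz parts. By Theorem \ref{general} we have
$G=P_{\CH}P_{\tH^c}|_{\CH}$. So the sums in (b) converge strongly to
$P_{\CH}N|_{\CH}$. As $N$ commutes with $\tV$ and $[\CH]=\tH$, this limit is
zero if and only if $N=0$.
\end{pf}

For a pure tuple the sums $\sum_{\alpha\in\Lambda^m}\uT^\alpha(\uT^\alpha)^*$
tend strongly to zero by definition, so (b) holds automatically. To see how (b)
can fail, we fix an isometric tuple $\uW$ on $\CL$ and determine all possible
$\uT^c$, as $\uT$ runs over the tuples with minimal isometric dilation $\uW$.

By the Wold decomposition and \cite[Theorem 19]{BBD},
\[
\CL^c=(\Gamma_s\otimes\CD)\oplus\CL_Z,\qquad\uW^c=(\uS\otimes I)\oplus\uZ ,
\]
where $\uZ$ is a commuting tuple of normal operators with $\sum Z_iZ_i^*=I$.
Each $x\in\CL_Z$ has a scalar spectral measure $\mu_x$ on the unit sphere of
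$\C^n$.

\begin{Definition}
A measure $\mu$ on the sphere is {\em Henkin} if there are
$\xi,\zeta\in\Gamma_s$ with $\int p\,d\mu=\la p(\uS)\xi,\zeta\ra$ for all
polynomials $p$. We put
\[
\CL_a=\{x\in\CL_Z:\mu_x\text{ is Henkin}\},\qquad\CL_s=\CL_Z\cap\CL_a^\perp .
\]
\end{Definition}

These are the Henkin measures for the Drury--Arveson space, whose role for
commuting tuples was explained by Clou\^atre and Davidson \cite{CD}.

We need one result of Davidson, Li and Pitts. A vector $x\in\CL$ is {\em
absolutely continuous} if there are $\xi,\zeta\in\Gamma$ with
$\la p(\uW)x,x\ra=\la p(\uV)\xi,\zeta\ra$ for all noncommutative polynomials
$p$. An {\em intertwiner} is a bounded operator $X:\Gamma\to\CL$ with
$XV_i=W_iX$ for all $i$. By \cite[Theorem 2.7]{DLP}, the absolutely continuous
vectors form a closed subspace $\CL_{ac}$, and this subspace is the union of the
ranges of all intertwiners. It follows that $\CL_{ac}$ is invariant under the
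commutant of $\uW$. It also follows that $\CL_{ac}$ contains every invariant
subspace on which $\uW$ is a multiple of $\uV$.

\begin{Lemma}\label{henkin}
The set $\CL_a$ is a closed subspace which reduces $\uZ$. Moreover
$\CL^c\cap\CL_{ac}=\CL^c\ominus\CL_s$ and $\CL_s\perp\CL_{ac}$.
\end{Lemma}

\begin{pf}
For $x\in\CL_Z$ we have $\la p(\uW)x,x\ra=\int p\,d\mu_x$. Hence
$\CL_a\subseteq\CL_{ac}$. Conversely, let $x=X\xi\in\CL_Z$ with $X$ an
intertwiner. Since $V_i^*X^*=X^*W_i^*$, the operator $X^*$ maps $\CL^c$ into
$\Gamma_s$. So
\[
\int p\,d\mu_x=\la p(\uV)\xi,X^*x\ra=\la p(\uS)P_{\Gamma_s}\xi,X^*x\ra ,
\]
and $x\in\CL_a$. Thus $\CL_a=\CL_Z\cap\CL_{ac}$ is a closed subspace. A unitary
which commutes with $\uZ$ does not change spectral measures. Such unitaries span
an algebra containing all $Z_i$ and $Z_i^*$, so $\CL_a$ reduces $\uZ$.

As $\Gamma\otimes\CD\subseteq\CL_{ac}$, we get
$\CL^c\cap\CL_{ac}=(\Gamma_s\otimes\CD)\oplus\CL_a=\CL^c\ominus\CL_s$. Finally
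let $x\in\CL_{ac}$, and let $Q$ be the projection onto $\CL^c$. Then
$x'=P_{[\CL^c]}x$ is in $\CL_{ac}$, and
$x'-Qx\in[\CL^c]\ominus\CL^c\subseteq\CL_{ac}$. Hence $Qx\in\CL^c\cap\CL_{ac}$,
which gives $x\perp\CL_s$.
\end{pf}

\begin{Theorem}\label{realize}
Let $\CK\subseteq\CL^c$ be a co-invariant subspace for $\uW$. There is a piece
$\uT$ of $\uW$, on a subspace $\CH$, which has $\uW$ as its minimal isometric
dilation and satisfies $\CH^c(\uT)=\CK$, if and only if $\CK\supseteq\CL_s$.
\end{Theorem}

\begin{pf}
We are looking for a co-invariant $\CH$ with $[\CH]=\CL$ and
$\CH\cap\CL^c=\CK$. If there is one, then $\uW$ is a multiple of $\uV$ on
$\CH^\perp$. So $\CH^\perp\subseteq\CL_{ac}$, and Lemma \ref{henkin} gives
$\CL_s\subseteq\CH\cap\CL^c=\CK$.

Conversely, suppose $\CK\supseteq\CL_s$ and put $\CK'=\CL^c\ominus\CK$. If
$\CK'=\{0\}$ we take $\CH=\CL$. Otherwise choose a dense sequence
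$(x_l)_{l\ge1}$ in $\CK'$. By Lemma \ref{henkin} each $x_l$ is absolutely
continuous. Apply the theorem of Davidson, Li and Pitts to the restriction of
$\uW$ to the invariant subspace $\CK^\perp$. It gives intertwiners
$X_l:\Gamma\to\CK^\perp$ with $x_l$ in the range of $X_l$. After rescaling them,
the row
\[
X'=(X_1,X_2,\ldots):\Gamma\otimes\ell^2\to\CK^\perp
\]
has norm at most $1/2$.

The space $[\CL^c]\ominus\CL^c$ is nonzero. Otherwise $W_1$ and $W_2$ would
restrict to commuting isometries with orthogonal ranges on $\CL^c\ne\{0\}$,
which is impossible. So this space contains a unit vector $w$ for which the
vectors $\uW^\alpha w$ are orthonormal. Let $(f_l)_{l\ge1}$ be the standard
basis of $\ell^2$, and define
\[
X_0(e^\alpha\otimes f_l)=\uW^\alpha W_2W_1^lw .
\]
The word $\alpha\,2\,1^l$ determines $\alpha$ and $l$. Hence $X_0$ is an
isometry, and its range is orthogonal to $\CL^c$.

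The operator $X=X_0+X'$ intertwines $\uV\otimes I$ with $\uW$, and
\begin{equation}\label{below}
\operatorname{Re}\la X\zeta,X_0\zeta\ra\ge\tfrac12\|\zeta\|^2,\qquad
\zeta\in\Gamma\otimes\ell^2 .
\end{equation}
So $X$ is bounded below, and its range $\CM$ is a closed invariant subspace. We
take $\CH=\CM^\perp$. With $Q$ the projection onto $\CL^c$, the range of
$QX=QX'$ lies in $\CK'$ and contains every $x_l$. Therefore
$\CH\cap\CL^c=\CL^c\ominus\overline{Q\CM}=\CK$.

It remains to show that the reducing subspace $\CN=[\CH]^\perp\subseteq\CM$ is
zero. By \eqref{below} we have $\CM\cap\CL^c=\{0\}$. Since
$E\CN\subseteq\CN\cap\CD$ and $\CD\subseteq\CL^c$, it follows that
$E\CN=\{0\}$. So for $y=X\zeta\in\CN$ and any $m$ we have
$y=\sum_{\alpha\in\Lambda^m}\uW^\alpha(\uW^\alpha)^*y$, and each
$(\uW^\alpha)^*y\in\CN$ has the form $X\zeta_\alpha$. As $X$ is injective,
$\zeta=\sum_{\alpha\in\Lambda^m}(\uV^\alpha\otimes I)\zeta_\alpha$. Thus $\zeta$
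has no component of degree less than $m$. Since $m$ is arbitrary, $\zeta=0$.
\end{pf}

\begin{Corollary}
For an isometric tuple $\uW$ the following are equivalent.
\begin{enumerate}
\item[(1)] Whenever $\uT$ has minimal isometric dilation $\uW$ and satisfies
condition {\rm(a)} of Theorem \ref{nonpure}, the tuple $\uW^c$ is a realization
of the standard commuting dilation of $\uT^c$.
\item[(2)] No nonzero vector in $\CL_Z$ has a Henkin spectral measure.
\end{enumerate}
\end{Corollary}

\begin{pf}
Assume (2), and let $\uT$ be as in (1). By Theorem \ref{realize} we have
$\CH^c\supseteq\CL_s=\CL_Z$. By (a) we have
$[\CH^c]\supseteq\Gamma\otimes\CD$. Hence $[\CH^c]\supseteq\CL^c$, as required.

If (2) fails, then $\CK=(\Gamma_s\otimes\CD)\oplus\CL_s$ is a proper subspace of
$\CL^c$ which reduces $\uW^c$. Theorem \ref{realize} gives a tuple $\uT$ with
$\CH^c=\CK$. It satisfies (a) because $\CK\supseteq\CD$. But $\uW^c$ is not a
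minimal dilation of $\uT^c$, so it is not the standard one.
\end{pf}

We end with an example which shows that (b) cannot be omitted. Let $u$ be the
bilateral shift on $\ell^2(\mathbb Z)$, and let $\uW$ be the minimal isometric
dilation of $\uZ=(u,0,\ldots,0)$. Then $\uW$ satisfies the Cuntz relations, and
$\CL^c=\ell^2(\mathbb Z)$ by \cite[Theorem 15]{BBD}. Each standard basis vector
$x$ satisfies $\int p\,d\mu_x=p(0)=\la p(\uS)\omega,\omega\ra$, so
$\CL_s=\{0\}$. Theorem \ref{realize} with $\CK=\{0\}$ now gives a tuple $\uT$
with $\sum T_iT_i^*=I$ whose maximal commuting piece is trivial. Condition (a)
holds because $\Delta_{\uT}=0$. Nevertheless the minimal isometric dilation of
$\uT$ has the infinite dimensional maximal commuting piece $\uZ$, and it is a
spherical representation of the Cuntz algebra in the sense of \cite{BBD}.

\end{document}
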